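\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\sect}[1]{\refstepcounter{section}\setcounter{theorem}{0}
\bigskip\begin{center}{\bf \thesection.\ #1}\end{center}}
\newcommand{\subsect}[1]{\refstepcounter{subsection}
\bigskip\noindent{\bf \thesubsection}\ \ {\sc #1}\par\medskip}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Bb}{\mathcal{B}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Polyhedra of infinite depth}

\sect{Introduction}

A space $X$ {\em dominates} a space $Y$, written $X\geq Y$, if there are maps
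$s:Y\to X$ and $r:X\to Y$ with $rs$ homotopic to the identity. Thus $Y$ is the
image of the homotopy idempotent $sr$, and plays the role of a direct summand
of $X$. We ask here whether a compact polyhedron can be cut down in this way
indefinitely.

Write $X>Y$ if $X\geq Y$ but not $Y\geq X$. Borsuk \cite{Borsuk} defined the
{\em depth} of $P$ to be the supremum of the lengths $k$ of chains
$$
P\geq X_1>X_2>\cdots >X_k .
$$
He worked with shapes of compacta; between polyhedra, shape domination is the
same as domination in the above sense. The problem is whether every polyhedron
has finite depth. We show that the answer is no, and that in fact every
countable order occurs below a single polyhedron.

\begin{introtheorem}[\ref{main}, \ref{posets}]
There is a compact $2$-dimensional polyhedron $P$ with the following property.
For every countable partially ordered set $\Pi$ there are compact
$2$-dimensional polyhedra $P_p\leq P$, indexed by $p\in\Pi$, such that
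$P_p\leq P_q$ if and only if $p\leq q$. In particular $P$ has infinite depth.
\end{introtheorem}

Neither the cardinality nor the dimension can be improved. A polyhedron
dominates only countably many homotopy types \cite{Mather}, and a graph
dominates only finitely many.

Ko{\l}odziejczyk showed that a polyhedron can dominate infinitely many homotopy
types \cite{Kol96}, and that this can happen while the depth is finite
\cite{Kol03}. She then proved that the depth is finite whenever the fundamental
group is virtually polycyclic \cite{Kol07}. In dimension $2$ she obtained the
same conclusion for limit groups and for elementary amenable groups of finite
cohomological dimension; see \cite{MM} for an account of this and for explicit
bounds. As far as we know, no polyhedron of infinite depth was known in any
dimension. Our chains are strict, so the problem is distinct from the question,
discussed in \cite{Kol14}, of whether mutually dominating polyhedra are homotopy
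equivalent.

Along the way we show that ``polycyclic'' cannot be replaced by ``solvable'' in
the theorem of \cite{Kol07}. We also obtain the analogue of our theorem for maps
of degree one between closed manifolds of any dimension $\geq 4$.

\begin{center}{\em Organization}\end{center}

In \S\ref{s:prelim} we fix conventions and prove a criterion for a map to have a
section up to homotopy. In \S\ref{s:three} we give a short example of infinite
depth, of dimension $3$ and with solvable fundamental group. A reader who only
wants one example may stop there.

In \S\ref{s:two} we reduce the main theorem to a statement about groups. Suppose
$X$ is a finite $2$-complex whose fundamental group has $H_1=H_2=0$. The plus
construction with respect to a direct factor of this group turns out to be
dominated by $X$. It becomes $2$-dimensional after adding a number of
$2$-spheres which does not depend on the factor.

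In \S\ref{s:group} we construct a finitely presented group with a direct factor
for each clopen subset of a Cantor set $\Omega$. The main difficulty is to rule
out unwanted epimorphisms between the factors. We do not try to classify these.
We show that such an epimorphism computes one point of $\Omega$ from another, and
we choose $\Omega$ so that no point computes a different one.

In \S\ref{s:appl} we give two applications:
\newline
---to maps of degree one between manifolds;
\newline
---to intersections of decreasing sequences of retracts.

\sect{Preliminary remarks}\label{s:prelim}

\subsect{Domination}

\begin{para}\label{conventions}
Polyhedra are compact and connected, and complexes are connected CW complexes
with a base vertex. A finite complex is homotopy equivalent to a polyhedron of
the same dimension, so we work with complexes. We have $X\geq Y$ if and only if
there are based maps $s:Y\to X$ and $r:X\to Y$ such that $rs$ is a homotopy
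equivalence. In that case $r$ is surjective on $\pi_1$, and
$X\vee W\geq Y\vee W$ for any complex $W$. The universal cover of $X$ is denoted
$\widetilde X$.
\end{para}

\begin{para}\label{universal}
Let $\Bb$ be the set of clopen subsets of a Cantor set $\Omega$, ordered by
inclusion. Every countable partially ordered set $\Pi$ embeds in $\Bb$. Indeed,
the upward closed subsets of $\Pi$ form a nonempty closed subspace
$D\subset\{0,1\}^{\Pi}$. The sets $D_p=\{U\in D: p\in U\}$ are clopen, and
$D_p\subset D_q$ if and only if $p\leq q$. Since $D$ is compact and metrizable,
there is a continuous surjection $\Omega\to D$. Take the inverse images of the
$D_p$.
\end{para}

\subsect{Acyclic maps and sections}

\begin{para}\label{acyclic}
Suppose $f:Y\to Z$ is a map of complexes which is surjective on $\pi_1$, with
kernel $N$. Let $\widehat Y$ be the cover of $Y$ with fundamental group $N$. We
say that $f$ is {\em acyclic} if $\widehat Y\to\widetilde Z$ is an isomorphism
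on integral homology. The induced map of cellular chains is then a chain
homotopy equivalence of free $\ZZ[\pi_1Z]$-complexes. So $f$ is an isomorphism on
homology and cohomology with coefficients in any $\ZZ[\pi_1Z]$-module.

If $f$ is acyclic and $H_2(N;\ZZ)=0$, then $f$ is surjective on $\pi_2$. This
follows from Hopf's exact sequence
$$
\pi_2(Y)\to H_2(\widehat Y)\to H_2(N)\to 0
$$
and the isomorphisms $H_2(\widehat Y)\cong H_2(\widetilde Z)\cong\pi_2(Z)$.
\end{para}

\begin{lemma}\label{section}
Let $f:Y\to Z$ be a map of finite complexes which is a split surjection on
$\pi_1$ and a surjection on $\pi_2$. Suppose that $H^i(Z;M)=0$ for all $i\geq3$
and all local systems $M$. Then there is a map $s:Z\to Y$ with $fs$ homotopic to
the identity.
\end{lemma}

\begin{proof}
Let $Z'$ be the homotopy fiber product of $Z$ and $K(\pi_1Y,1)$ over
$K(\pi_1Z,1)$. It has $\pi_1Z'=\pi_1Y$ and $\pi_2Z'=\pi_2Z$. The splitting on
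$\pi_1$ gives a section $Z\to Z'$. The natural map $Y\to Z'$ is bijective on
$\pi_1$ and surjective on $\pi_2$, so its homotopy fiber $\Phi$ is simply
connected. The obstructions to lifting $Z\to Z'$ to $Y$ lie in the groups
$H^{i+1}(Z;\pi_i\Phi)$ for $i\geq2$, with local coefficients. These vanish.
\end{proof}

\sect{An example in dimension three}\label{s:three}

\begin{theorem}\label{solvable}
There are finite $3$-dimensional complexes $Q_0>Q_1>Q_2>\cdots$, all with the
same solvable fundamental group.
\end{theorem}

\subsect{Construction of the complexes}

\begin{para}\label{abels}
Consider the group of upper triangular $4\times4$ matrices over $\ZZ[1/3]$ with
diagonal of the form $(1,3^i,3^j,1)$, where $i,j\in\ZZ$. Abels \cite{Abels}
proved that this solvable group is finitely presented. Its center is the copy of
$\ZZ[1/3]$ in the upper right corner, and the quotient by the center is
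torsion-free.

Let $\Lambda$ be the quotient of Abels's group by $\ZZ\subset\ZZ[1/3]$. It is
finitely presented. Its elements of finite order form the central subgroup
$C=\ZZ[1/3]/\ZZ$, which we write multiplicatively. Let $c_k\in C$ be the class
of $3^{-k}$. Thus $c_k$ has order $3^k$, and $c_{k+1}^3=c_k$.
\end{para}

\begin{para}\label{Qk}
Choose a finite $2$-complex $B$ with fundamental group $\Lambda$. Then
$\pi_2(B\vee S^2)=\pi_2(B)\oplus\ZZ[\Lambda]\iota$, where $\iota$ is the class of
the sphere. Put
$$
Q_k=(B\vee S^2)\cup_{(1+c_k)\iota}e^3 .
$$
Since $3^k$ is odd, $1+c_k$ divides $1+c_k^{3^k}=2$ in $\ZZ[C]$. So it is not a
zero divisor in $\ZZ[\Lambda]$, and it generates the ideal $(2,c_k-1)$. It
follows that $H_3(\widetilde Q_k)=0$ and
$$
\pi_2(Q_k)=\pi_2(B)\oplus M_k,\qquad M_k=\FF_2[\Lambda/\langle c_k\rangle]\,\iota .
$$
The group $\pi_2(B)$ is torsion-free, being a group of cellular $2$-cycles of
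$\widetilde B$. Hence $M_k$ is the torsion subgroup of $\pi_2(Q_k)$.
\end{para}

\subsect{Proof of Theorem \ref{solvable}}

\begin{para}
We first show that $Q_k\geq Q_{k+1}$. Let $u=1-c_{k+1}+c_{k+1}^2$, so that
$u(1+c_{k+1})=1+c_k$. By this equation the identity of $B\vee S^2$ extends to a
map $r:Q_k\to Q_{k+1}$. By the same equation, the map which is the identity on
$B$ and sends $\iota$ to $u\iota$ extends to a map $s:Q_{k+1}\to Q_k$.

Now $c_{k+1}$ acts trivially on $M_{k+1}$, so $u\iota=\iota$ there. Thus $rs$ is
the identity on $\pi_1$ and $\pi_2$. As $\widetilde Q_{k+1}$ has no homology
above degree $2$, Whitehead's theorem shows that $rs$ is a homotopy equivalence.
\end{para}

\begin{para}
Suppose that $Q_l\geq Q_k$, by means of based maps $r$ and $s$ as in
\ref{conventions}. We have to show that $l\leq k$. Let $\rho$ and $\lambda$ be
the endomorphisms of $\Lambda$ induced by $r$ and $s$. Then $\rho\lambda$ is an
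automorphism. The injection $\lambda$ takes $C$ into $C$, and hence onto $C$
because the proper subgroups of $C$ are finite. So $\rho$ is injective on $C$,
and $\rho(c_l)$ has order $3^l$.

The automorphism $r_*s_*$ of the abelian group $\pi_2(Q_k)$ restricts to an
automorphism of its torsion subgroup. Therefore $r_*(M_l)=M_k$. Since $c_l$ acts
trivially on $M_l$, the element $\rho(c_l)$ acts trivially on $M_k$. It thus
belongs to $\langle c_k\rangle$, and $l\leq k$. \qed
\end{para}

\sect{Dominations in dimension two}\label{s:two}

Recall that $\Bb$ denotes the set of clopen subsets of a Cantor set $\Omega$.

\begin{theorem}\label{main}
There are finite $2$-dimensional complexes $Y_b$, for $b\in\Bb$, such that
$Y_b\geq Y_c$ if and only if $c\subset b$.
\end{theorem}

By \ref{universal} this gives the theorem of the introduction.

\begin{corollary}\label{posets}
Every countable partially ordered set embeds in the domination order of the
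finite $2$-complexes dominated by $Y_\Omega$. \qed
\end{corollary}

In this section we prove Theorem \ref{main}, assuming the group constructed in
\S\ref{s:group}.

\subsect{Construction of the complexes}

\begin{para}\label{decomposition}
A {\em decomposition of a group $G$ over $\Omega$} is a family of subgroups
$G_b$, for $b\in\Bb$, such that $G_\Omega=G$ and such that $G_{b\cup c}$ is the
internal direct product $G_b\times G_c$ whenever $b$ and $c$ are disjoint. Let
$p_b:G\to G_b$ be the projection, with kernel $G_{\Omega-b}$.

Fix a decomposition of a finitely presented group $G$ with
$H_1(G;\ZZ)=H_2(G;\ZZ)=0$. Each $G_b$ is a retract of $G$, so it has
$H_1=H_2=0$ too.
\end{para}

\begin{para}\label{Yb}
Let $X$ be the $2$-complex of a finite presentation of $G$, with generators
$g_1,\ldots,g_m$. The elements $p_{\Omega-b}(g_i)$ generate $G_{\Omega-b}$. Let
$Y_b$ be obtained from $X$ by attaching $m$ cells of dimension $2$, along loops
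representing these elements. Then $\pi_1Y_b=G_b$. It is essential that the
number $m$ does not depend on $b$.
\end{para}

\begin{para}\label{plus}
We recall Quillen's plus construction in this situation. The inverse image
$\widehat X$ of $X$ in $\widetilde Y_b$ has perfect fundamental group
$G_{\Omega-b}$. So we have an exact sequence
$$
0\to H_2(\widehat X)\to\pi_2(Y_b)\to H_2(\widetilde Y_b,\widehat X)=\ZZ[G_b]^m\to0 .
$$
Lift the standard basis to elements $\alpha_1,\ldots,\alpha_m\in\pi_2(Y_b)$, and
let $X_b$ be obtained from $Y_b$ by attaching $3$-cells along them. The boundary
map of the relative chain complex of $(\widetilde X_b,\widehat X)$ is an
isomorphism, so $X\to X_b$ is acyclic. In particular $H^i(X_b;M)=0$ for $i\geq3$
and all local systems $M$, and $H_i(\widetilde X_b)=0$ for $i\geq3$.
\end{para}

\subsect{Two splittings}

\begin{lemma}\label{retraction}
If $c\subset b$, there is an acyclic map $X_b\to X_c$ which has a section up to
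homotopy.
\end{lemma}

\begin{proof}
The inclusion $X\to X_c$ extends over $Y_b$, because
$G_{\Omega-b}\subset G_{\Omega-c}$. The obstruction to extending it over $X_b$
lies in $H^3(X_b,X;\pi_2X_c)=0$. We obtain a map $f:X_b\to X_c$ which induces the
projection $G_b\to G_c$ on $\pi_1$. Both $X\to X_b$ and $X\to X_c$ are
isomorphisms on homology with coefficients in $\ZZ[G_c]$, so $f$ is acyclic.

The projection $G_b\to G_c$ is split, and its kernel $G_{b-c}$ has $H_2=0$. By
\ref{acyclic} the map $f$ is surjective on $\pi_2$. Now apply Lemma
\ref{section}.
\end{proof}

The next lemma is a standard stabilization argument from the study of Wall's
$D(2)$ problem; see \cite{Mannan} for the role of the plus construction there.
We give the proof because we need the number of spheres. Let $W$ be a wedge of
$m$ copies of $S^2$.

\begin{lemma}\label{stabilize}
The complexes $X_b\vee W$ and $Y_b$ are homotopy equivalent.
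\end{lemma}

\begin{proof}
The inclusion $j:Y_b\to X_b$ is bijective on $\pi_1$ and surjective on $\pi_2$.
Its kernel on $\pi_2$ is the free module with basis $\alpha_1,\ldots,\alpha_m$.
Lemma \ref{section} gives a based map $s:X_b\to Y_b$ such that $js$ is a homotopy
equivalence. Then $s$ is bijective on $\pi_1$ and injective on $\pi_2$, and
$$
\pi_2(Y_b)=s_*\pi_2(X_b)\oplus\ker j_* .
$$
So the map $X_b\vee W\to Y_b$ given by $s$ and the $\alpha_i$ is bijective on
$\pi_1$ and $\pi_2$. Neither universal cover has homology above degree $2$, so
this map is a homotopy equivalence.
\end{proof}

\subsect{Proof of Theorem \ref{main}}

\begin{para}\label{endmain}
Take for $G$ the group of Theorem \ref{group} below. If $c\subset b$, the two
lemmas give
$$
Y_b\simeq X_b\vee W\ \geq\ X_c\vee W\simeq Y_c .
$$
We note for later use that the map $Y_b\to Y_c$ obtained in this way is acyclic.
Conversely, if $Y_b\geq Y_c$ then there is an epimorphism $G_b\to G_c$, and
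Theorem \ref{group} says that $c\subset b$. \qed
\end{para}

\sect{The group}\label{s:group}

\begin{theorem}\label{group}
There is a finitely presented group $G$ with $H_1(G;\ZZ)=H_2(G;\ZZ)=0$, and a
decomposition of $G$ over a Cantor set $\Omega$, such that there is an
epimorphism $G_b\to G_c$ only when $c\subset b$.
\end{theorem}

The direct factors will come from central idempotents of a ring. Idempotents
and elementary matrices are also used in \cite{Long}, to obtain a finitely
generated group with property (T) which is isomorphic to its square. Here we
need a finite presentation, the vanishing of $H_2$, and control of all
epimorphisms. We write $[g,h]=ghg^{-1}h^{-1}$.

\subsect{The Cantor set}

\begin{para}\label{JS}
The letters $\sigma,\tau$ denote finite binary strings, and
$[\sigma]\subset\{0,1\}^{\NN}$ is the set of sequences beginning with $\sigma$.
We use the following theorem of Jockusch and Soare \cite[Theorem 4.7]{JS}.

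{\em There is a recursive tree $T$ of binary strings whose set $\Omega$ of
infinite paths is infinite, and such that no element of $\Omega$ is Turing
reducible to a different element of $\Omega$.}

Fix this $T$ and $\Omega$. An isolated path of a recursive binary tree is
recursive, so it would be reducible to all the other paths. Thus $\Omega$ has no
isolated points and is a Cantor set. Independence properties of this kind are a
familiar way of embedding orders in degree structures, cf.\ \cite{BS}.
\end{para}

\begin{para}\label{A}
Let $A$ be the abelian group, written multiplicatively, with a generator
$z_\sigma$ for each string $\sigma$ and with relations
$$
z_\sigma^2=1,\qquad z_\sigma=z_{\sigma0}z_{\sigma1},\qquad
z_\sigma=1\ \mbox{ for }\sigma\notin T .
$$
Each $\omega\in\Omega$ defines a character $\chi_\omega:A\to\{\pm1\}$, with
$\chi_\omega(z_\sigma)=-1$ if and only if $\omega\in[\sigma]$.
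\end{para}

\subsect{Making $A$ central}

Ould Houcine \cite{OH} showed that Higman's embedding theorem can be made to
preserve the center. We need a little more information, so we give a direct
construction. It combines a group of P.~Hall \cite{Hall} with three copies of the
``rope trick'' from the proof of Higman's theorem \cite{Higman}. That theorem
says that every finitely generated, recursively presented group embeds in a
finitely presented group.

\begin{proposition}\label{Gamma}
There is a finitely presented group $\Gamma$ containing $A$ as a central
subgroup, such that:
\newline
{\rm (a)} given $\sigma$, one can compute a word in the generators of $\Gamma$
representing $z_\sigma$;
\newline
{\rm (b)} every nontrivial element of $\Gamma/A$ has infinitely many conjugates.
\end{proposition}

The proof occupies \ref{hall}--\ref{icc}.

\begin{para}\label{hall}
List the generators $z_\sigma$ effectively as $z_1,z_2,\ldots$. Let $V$ be the
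free abelian group with basis $(v_i)_{i\in\ZZ}$. Define a bilinear map
$\mu:V\times V\to A$ by $\mu(v_i,v_j)=z_{j-i}$ for $j>i$, and $\mu(v_i,v_j)=1$
otherwise. Make $A\times V$ into a group by the rule
$$
(a,v)(a',v')=(aa'\mu(v,v'),\,v+v').
$$
The shift $v_i\mapsto v_{i+1}$ defines an automorphism of this group fixing $A$.
Let $H$ be the resulting semidirect product with $\ZZ$.

The subgroup $A$ is central in $H$, and $[(1,v_0),(1,v_j)]=z_j$ for $j>0$. So $H$
is generated by two elements, $(1,v_0)$ and the shift, and each $z_j$ is an
explicit word in them. Any word can be effectively written as a product of a
word in the $z_j$, an element $(1,v)$, and a power of the shift. The relations of
$A$ can be enumerated, so $H$ is recursively presented.
\end{para}

\begin{para}\label{rope}
Let $J$ be the central product of three copies $H_1,H_2,H_3$ of $H$ over $A$.
This is the quotient of $H^3$ by the subgroup of those $(a_1,a_2,a_3)\in A^3$
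with $a_1a_2a_3=1$. For $\{i,j,k\}=\{1,2,3\}$, let $u_k$ denote the quadruple
formed by the generators of $H_i$ and $H_j$. These three quadruples satisfy the
same set $N$ of relations in four letters, and $N$ is recursively enumerable. The
group $J$ is presented by its six generators and the relations $w(u_k)=1$, for
$w\in N$ and $k=1,2,3$.

Let $y$ and $y'$ be two quadruples of new letters, and put
$$
L=\langle\, y,y'\mid w(y)=w(y'),\ w\in N\,\rangle .
$$
There are homomorphisms $\varphi_k:L\to J$ sending $y$ to $u_k$ and $y'$ to $1$.
By Higman's theorem $L$ is a subgroup of a finitely presented group $K_0$. Put
$K=K_0*\ZZ$. Since $\varphi_k(L)$ commutes with $H_k$, the formula
$$
\theta_k(l,h)=(l,\varphi_k(l)h)
$$
defines an injective homomorphism from $L\times H_k$ to $K\times J$. Let $\Gamma$
be the HNN extension
$$
\Gamma=\langle\, K\times J,\ s_1,s_2,s_3\mid s_k^{-1}xs_k=\theta_k(x)
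\mbox{ for }x\in L\times H_k\,\rangle .
$$
It contains $K\times J$. Each $s_k$ commutes with $H_k\supset A$, so $A$ is
central in $\Gamma$. Property (a) follows from \ref{hall}.
\end{para}

\begin{para}\label{fp}
{\em Finite presentation.} As generators take those of $K$, the six generators of
$J$, and the $s_k$. Regard the letters of $y,y'$ as words in the generators of
$K$. Consider the following finite set of relations: the relations of $K$; the
commutation of the generators of $K$ with those of $J$; the commutation of $s_k$
with the generators of $H_k$; and the componentwise equations
$$
s_k^{-1}ys_k=yu_k,\qquad s_k^{-1}y's_k=y' .
$$
These hold in $\Gamma$. For $w\in N$, the relations of $K$ imply $w(y)=w(y')$.
Conjugating by $s_k$ gives $w(y)w(u_k)=w(y')$, hence $w(u_k)=1$. So our finite set
implies all the relations of $K\times J$. It also includes the relations
$s_k^{-1}xs_k=\theta_k(x)$ for $x$ in a generating set of $L\times H_k$. Therefore
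it presents $\Gamma$.
\end{para}

\begin{para}\label{icc}
{\em Conjugacy classes.} Put $\overline H_k=H_k/A$. Then $\Gamma/A$ is an HNN
extension of $K\times\overline H_1\times\overline H_2\times\overline H_3$, with
edge groups $L\times\overline H_k$. In its Bass--Serre tree, $s_k$ acts as a
translation along a line $\ell_k$ through the base vertex. The edges of $\ell_1$
and of $\ell_2$ lie in different orbits, so these lines meet only at the base
vertex.

Suppose $g\in\Gamma/A$ has finitely many conjugates. It commutes with a positive
power of each $s_k$, so it preserves $\ell_k$ and acts on it by a translation. It
fixes the point $\ell_1\cap\ell_2$, so it fixes both lines pointwise. Hence
$$
g\in(L\times\overline H_1)\cap(L\times\overline H_2)=L .
$$
The elements with finitely many conjugates thus form a normal subgroup of
$\Gamma/A$ contained in $K_0$. But $K_0$ contains no nontrivial normal subgroup
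of $K_0*\ZZ$. This proves (b). \qed
\end{para}

\subsect{The ring and its Steinberg group}

\begin{para}\label{ring}
Let $R$ be the quotient of the group algebra $\FF_3[\Gamma]$ by the relation
$z_\emptyset=-1$, where $\emptyset$ is the empty string. This is a finitely
presented ring. Define central idempotents of $R$ by
$$
d_\sigma=\frac{1-z_\sigma}{2},\qquad e_\sigma=\prod_\tau d_\tau ,
$$
where $\tau$ runs over the initial segments of $\sigma$, including $\sigma$
itself. The relation $z_\sigma=z_{\sigma0}z_{\sigma1}$ says that
$$
d_\sigma=d_{\sigma0}(1-d_{\sigma1})+d_{\sigma1}(1-d_{\sigma0}).
$$
It follows that $e_\sigma=e_{\sigma0}+e_{\sigma1}$ and
$e_{\sigma0}e_{\sigma1}=0$. Also $e_\emptyset=1$, and $e_\sigma=0$ for
$\sigma\notin T$.

Thus $[\sigma]\mapsto e_\sigma$ extends to a homomorphism from the Boolean
algebra of clopen subsets of $\{0,1\}^{\NN}$ to that of central idempotents of
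$R$. By compactness, a clopen set disjoint from $\Omega$ is a finite union of
sets $[\sigma]$ with $\sigma\notin T$. So the homomorphism factors through $\Bb$.
We denote it by $b\mapsto e_b$.
\end{para}

\begin{para}\label{fiber}
For $\omega\in\Omega$, let $R_\omega$ be the quotient of $R$ by the relations
$z_\sigma=\chi_\omega(z_\sigma)$. The image of $e_b$ in $R_\omega$ is $1$ if
$\omega\in b$, and $0$ otherwise.

The ring $R_\omega$ is graded by $\Gamma/A$, and each graded piece has dimension
one over $\FF_3$. The support of a central element is a finite subset of
$\Gamma/A$ invariant under conjugation. By \ref{Gamma}(b), the center of
$R_\omega$ is therefore $\FF_3$.
\end{para}

\begin{para}\label{steinberg}
Let $G=St_5(R)$ be the Steinberg group. It has generators $x_{ij}(r)$, for
$r\in R$ and distinct $i,j\in\{1,\ldots,5\}$, and relations
\begin{align*}
x_{ij}(r)x_{ij}(r')&=x_{ij}(r+r'),\\
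[x_{ij}(r),x_{jk}(r')]&=x_{ik}(rr')&&\mbox{if }i\neq k,\\
[x_{ij}(r),x_{kl}(r')]&=1&&\mbox{if }j\neq k\mbox{ and }i\neq l .
\end{align*}
We use two known results. First, if a ring is finitely presented then its
Steinberg groups $St_n$ are finitely presented for $n\geq4$
\cite[Theorem 3]{KM}. Second, for any ring and any $n\geq5$, every central
extension of $St_n$ splits; this is due to Kervaire and Steinberg, see
\cite[Proposition III.5.5.1]{Weibel}. The relations show that $G$ is perfect. So
$G$ is finitely presented, with $H_1(G;\ZZ)=H_2(G;\ZZ)=0$.
\end{para}

\begin{lemma}\label{factors}
Let $G_b$ be the subgroup generated by the $x_{ij}(r)$ with $r\in Re_b$. These
subgroups form a decomposition of $G$ over $\Omega$, with projections
$p_b(x_{ij}(r))=x_{ij}(re_b)$.
\end{lemma}

\begin{proof}
Let $b$ and $c$ be disjoint. Since $e_{b\cup c}=e_b+e_c$, the groups $G_b$ and
$G_c$ generate $G_{b\cup c}$. Take $r\in Re_b$ and $r'\in Re_c$, so that
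$rr'=r'r=0$. The relations show that $x_{ij}(r)$ commutes with $x_{kl}(r')$ when
$(k,l)\neq(j,i)$. The remaining case follows from this by writing
$x_{ji}(r')=[x_{jk}(r'),x_{ki}(e_c)]$ with $k\neq i,j$. So $G_b$ and $G_c$
commute.

The formula for $p_b$ respects the relations, and defines an endomorphism which
is the identity on $G_b$ and trivial on $G_c$. Hence $G_b\cap G_c=1$.
\end{proof}

\subsect{An indecomposable quotient}

For a ring $S$, let $E_{ij}$ denote the $5\times5$ matrix units. Put
$\varepsilon_{ij}(s)=1+sE_{ij}$ for $i\neq j$ and $s\in S$. Let $EL(S)$ be the
group generated by these elementary matrices. They satisfy the Steinberg
relations.

\begin{lemma}\label{indecomposable}
Let $S$ be a ring with center $\FF_3$. Suppose $EL(S)=UV$, where $U$ and $V$ are
perfect subgroups which commute with each other. Then one of $U,V$ is trivial.
\end{lemma}

\begin{proof}
Both subgroups are normal, and $U\cap V$ is central. A matrix which commutes with
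all elementary matrices is a scalar in the center of $S$, so
$U\cap V\subset\{\pm1\}$.

Write $\varepsilon_{15}(1)=uv$ with $u\in U$ and $v\in V$. Let
$g=\varepsilon_{ij}(s)$ with $i<j$. Then $g$ commutes with $uv$, so
$$
u^{-1}(gug^{-1})=v(gvg^{-1})^{-1}\in U\cap V .
$$
Thus $gug^{-1}=\pm u$. Since $g^3=1$, the sign is $+$. So $u$ commutes with
$sE_{ij}$ for all $s\in S$ and $i<j$. Comparing entries, we find that the only
off-diagonal entry of $u$ which can be nonzero is in position $(1,5)$, and that
the diagonal entries are equal and central. Hence for some $\beta\in S$ we have
$$
u=\pm\varepsilon_{15}(\beta),\qquad v=\pm\varepsilon_{15}(1-\beta).
$$
Taking fourth powers gives $\varepsilon_{15}(\beta)\in U$ and
$\varepsilon_{15}(1-\beta)\in V$.

By normality, for any $s\in S$,
$$
\varepsilon_{12}(\beta s)=[\varepsilon_{15}(\beta),\varepsilon_{52}(s)]\in U,\qquad
\varepsilon_{25}(1-\beta)=[\varepsilon_{21}(1),\varepsilon_{15}(1-\beta)]\in V .
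$$
These two matrices commute, so $\beta s(1-\beta)=0$. By symmetry
$(1-\beta)s\beta=0$. Thus $\beta$ is a central idempotent, and equals $0$ or $1$.

We may assume $\beta=1$. The commutator relations show that the normal closure of
$\varepsilon_{15}(1)$ is $EL(S)$, so $U=EL(S)$. Then $V$ is central and perfect,
hence trivial.
\end{proof}

\subsect{Proof of Theorem \ref{group}}

By \ref{steinberg} and Lemma \ref{factors}, only the statement about epimorphisms
remains. Let $f:G_b\to G_c$ be an epimorphism and fix $\omega\in c$. We will show
that $\omega\in b$.

\begin{para}\label{point}
{\em A point $\omega'$ of $b$.} Let $q:G\to EL(R_\omega)$ be the natural
homomorphism. It maps $G_c$ onto $EL(R_\omega)$, because $e_c$ has image $1$ in
$R_\omega$. So we obtain an epimorphism
$$
\pi=q\circ f\circ p_b:G\to EL(R_\omega).
$$
Let $U_\sigma$ be the image under $\pi$ of the factor $G_{[\sigma]\cap\Omega}$.
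These groups are perfect, and $U_\sigma$ is the product of the commuting
subgroups $U_{\sigma0}$ and $U_{\sigma1}$. For the empty string we get the whole
of $EL(R_\omega)$, which is nontrivial.

By \ref{fiber}, Lemma \ref{indecomposable} applies to $R_\omega$. By induction on
$n$, there is exactly one string $\sigma$ of length $n$ with $U_\sigma\neq1$, and
for this string $U_\sigma=EL(R_\omega)$. These strings are the initial segments
of a sequence $\omega'$.

If $[\sigma]$ is disjoint from $b$, then $p_b$ kills $G_{[\sigma]\cap\Omega}$ and
$U_\sigma=1$. So every neighborhood of $\omega'$ meets the closed set $b$, and
$\omega'\in b$.
\end{para}

\begin{para}\label{enumerate}
{\em Claim: the set of strings $\sigma$ with $U_\sigma=1$ is recursively
enumerable relative to $\omega$.}

Let $\Theta$ be the finite set consisting of $1$, the generators of $\Gamma$, and
their inverses. We represent elements of $R$ and $R_\omega$ by noncommutative
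integer polynomials in $\Theta$. Given such a polynomial $r$, the first two
Steinberg relations allow us to write $x_{ij}(r)$ effectively as a word in the
finitely many elements $x_{kl}(\gamma)$, $\gamma\in\Theta$. In particular these
elements generate $G$. Fix matrices of polynomials representing their images
under $\pi$, and the inverses of these images. This is a finite amount of data,
which we build into the algorithm.

By Lemma \ref{factors}, $U_\sigma$ is generated by the finitely many matrices
$\pi(x_{ij}(\gamma e_\sigma))$, for $\gamma\in\Theta$. By \ref{Gamma}(a) we can
compute a polynomial representing $e_\sigma$. So we can compute polynomials
representing all the entries of these matrices. The condition $U_\sigma=1$ thus
says that a finite list of polynomials, computable from $\sigma$, vanishes in
$R_\omega$.

Now $R_\omega$ is defined by the finitely many relations of $R$ and the relations
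$z_\tau=\chi_\omega(z_\tau)$. Using $\omega$ as an oracle we can list these
relations, and hence enumerate the ideal which they generate. This proves the
claim.
\end{para}

\begin{para}
{\em End of the proof.} Given $n$, run the enumeration of \ref{enumerate} until
all but one of the strings of length $n$ have appeared. By \ref{point} this
happens, and the remaining string is an initial segment of $\omega'$. Thus
$\omega'$ is Turing reducible to $\omega$. Both sequences belong to $\Omega$, so
$\omega=\omega'$ by \ref{JS}. Therefore $\omega\in b$. This completes the proof of
Theorem \ref{group}, and with it that of Theorem \ref{main}. \qed
\end{para}

\sect{Applications}\label{s:appl}

\subsect{Maps of degree one}

A closed oriented $3$-manifold has maps of degree one onto only finitely many
closed oriented $3$-manifolds \cite{Liu}. From dimension $4$ on, the targets of
a single manifold can be ordered in any countable pattern.

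\begin{theorem}\label{manifolds}
For each $n\geq4$ there are closed connected oriented smooth $n$-manifolds $M_b$,
for $b\in\Bb$, such that there is a map $M_b\to M_c$ of degree one if and only if
$c\subset b$.
\end{theorem}

\begin{proof}
Suppose first that $n=4$. Thicken $Y_b$ to an oriented $5$-dimensional handlebody
$V_b\simeq Y_b$, with one handle for each cell. Fix a spin structure on the union
$V'$ of the handles of index $0$ and $1$. Each attaching circle of a $2$-handle
has two framings, and the spin structure extends over the handle for exactly one
of them. We use that framing, so $V_b$ is spin. Put $M_b=\partial V_b$. The dual
handles have index $\geq3$, so $M_b$ is connected and $\pi_1M_b=G_b$. A map of
degree one is surjective on $\pi_1$, so such a map $M_b\to M_c$ can exist only if
$c\subset b$.

Suppose $c\subset b$. By \ref{endmain} there is an acyclic map $V_b\to V_c$. We
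deform it to an embedding in the interior. First embed $V'$, preserving
orientation. After twisting its $1$-handles by elements of $\pi_1SO(4)$, the
embedding preserves the spin structures. By general position, the cores of the
$2$-handles can then be deformed to disjoint embedded discs with interiors outside
$V'$. The framing which such a disc induces on its boundary circle is one for
which the spin structure extends. It therefore agrees with the framing used in
$V_b$, and the embedding extends over the $2$-handles.

Let $Z=V_c-\operatorname{int}V_b$, a cobordism from $M_b$ to $M_c$. The spine of
$V_b$ has codimension $3$, so the inclusions $M_c\subset Z\subset V_c$ are
bijective on $\pi_1$. With coefficients in $\ZZ[G_c]$, duality and excision give
$$
H_i(Z,M_c)\cong H^{5-i}(Z,M_b)\cong H^{5-i}(V_c,V_b)=0 .
$$
So $Z$ deformation retracts onto $M_c$. The fundamental classes of $M_b$ and $M_c$
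are homologous in $Z$, so the retraction restricts to a map $M_b\to M_c$ of degree
one.

For $n>4$ use the products $M_b\times S^{n-4}$. When $n=5$, note that an
epimorphism $G_b\times\ZZ\to G_c\times\ZZ$ restricts to an epimorphism $G_b\to G_c$
of commutator subgroups.
\end{proof}

\subsect{Decreasing sequences of retracts}

Recall that the limit of an inverse sequence of polyhedra $P_k$ is {\em movable}
if and only if for each $k$ there is $n\geq k$ such that $P_n\to P_k$ factors up to
homotopy through $P_m\to P_k$ for every $m\geq n$. Every compactum which is shape
dominated by a polyhedron is movable. See \cite{MS} for these facts.

\begin{corollary}
There are compact $3$-dimensional ANRs $T_1\supset T_2\supset\cdots$, each a
retract of the preceding one, whose intersection is not movable. In particular
the intersection is not shape dominated by any polyhedron.
\end{corollary}

\begin{proof}
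Choose $2$-dimensional polyhedra $P_1>P_2>\cdots$, and piecewise linear maps
$s_k:P_{k+1}\to P_k$ having left homotopy inverses. Let $P_\infty$ be the inverse
limit. Let $T_k$ be the mapping telescope of
$P_k\leftarrow P_{k+1}\leftarrow\cdots$, compactified by adding $P_\infty$. Such a
compactified telescope is an ANR which deformation retracts onto $P_k$
\cite{Kras}. The intersection of the $T_k$ is $P_\infty$.

The inclusion $T_{k+1}\subset T_k$ is equivalent up to homotopy to $s_k$, so it
has a left homotopy inverse. By the homotopy extension property for ANRs,
$T_{k+1}$ is a retract of $T_k$.

If $P_\infty$ were movable, then for some $n$ the map $P_n\to P_1$ would factor up
to homotopy through $P_{n+1}$. This map has a left homotopy inverse, so we would
get $P_{n+1}\geq P_n$, a contradiction.
\end{proof}

\end{document}
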